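# Fluctuation-dissipation relations in the critical spherical ferromagnet: closed forms and a classification of initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spherical ferromagnet quenched to its critical temperature from an arbitrary spin profile, which may be blurred by short-range Gaussian noise. The constrained dynamics is the radial projection of a process with linear drift. This gives exact two-time correlation and response functions for the energy and the magnetization, including the non-Gaussian effects of the constraint. We show that the asymptotic fluctuation-dissipation ratio (FDR) of the spins exists if and only if the Stieltjes transform of the initial power spectrum is regularly varying. For $2<d<4$ its values fill exactly the interval $[1-2/d,\,d/(d+2)]$. The known unmagnetized and magnetized universality classes are therefore the endpoints of a continuum, every interior point of which is realized by a configuration of $\pm1$ spins. We obtain the full aging form of the energy correlator in all these classes. In the interior the energy and the spins have the same asymptotic FDR. At the endpoints they do not, and the global FDRs reduce to Gamma functions. In $d=3$ the energy FDR is $4/[5(3\pi-4)]$ for unmagnetized states and $48/[5(16-3\pi)]$ for magnetized ones, while the magnetization FDR of the latter is $80/(64+15\pi)$.

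## 1. Introduction

An aging system has no thermodynamic temperature, and one would like to know whether some other number can take over this role for its slow degrees of freedom. The usual candidate comes from comparing spontaneous with induced fluctuations [1]. For an observable $A$, let

$$C(t,s)=\langle A(t)A(s)\rangle-\langle A(t)\rangle\langle A(s)\rangle \tag{1.1}$$

and let $R(t,s)$ be the response at time $t$ to an impulse in the conjugate field at the waiting time $s<t$. The fluctuation-dissipation ratio (FDR)

$$X(t,s)=\frac{TR(t,s)}{\partial_sC(t,s)} \tag{1.2}$$

equals one in equilibrium. In a ferromagnet quenched to its critical temperature $T_c$ it tends to a nontrivial limit $X^\infty$ for $t\gg s\gg1$. This limit is expected to be universal [2, 3]. It can thus be used to tell dynamical universality classes apart, and to test whether $T/X^\infty$ is independent of the observable, as a temperature should be.

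The spherical model allows both issues to be studied exactly. For a quench from infinite temperature in $2<d<4$, Godrèche and Luck [2] found $X^\infty=1-2/d$ for the spins. Annibale and Sollich [4] showed that global observables feel the $O(N^{-1/2})$ fluctuations of the Lagrange multiplier that enforces the constraint. They obtained a different FDR for the energy, expressed through a double integral and consistent with the expansion about $d=4$ of [5]. The energy correlator itself was found in closed form only for well-separated times.

They also showed that magnetized initial states form a second class, as they do in mean-field theory [6]. Here the local spins have $X^\infty=d/(d+2)$, and the global magnetization has yet another value. A later paper [7] corrected an error in this last value, bringing it into agreement with field theory [8], and treated the crossover between the two classes. There too the correlator is built from multiple integrals over times and wavevectors.

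Whether further classes exist was posed as an open problem in [4]. Zero-mean initial ensembles with power-law correlations were examined by Picone and Henkel [9] and, for long-range interactions, by Dutta [10]. They give either the uncorrelated value of $X^\infty$ or zero, except when the initial correlations have the equilibrium exponent. A related study of the Ising chain identified two classes [11].

Here we solve the classification problem for initial states with an arbitrary mean profile and short-range fluctuations around it. The class is set by a single exponent $\rho\in[0,1]$, which measures the weight of long wavelengths in the initial state. With

$$\Theta=\frac{d\,\Gamma(d/2)^2}{2\,\Gamma(d)}$$

our results for $2<d<4$ are as follows.

| Class | Spin FDR $X_S^\infty$ | Energy FDR $X_E^\infty$ |
|---|---|---|
| $\rho=0$ (includes infinite temperature) | $\dfrac{d-2}{d}$ | $\dfrac{(d-2)^2}{(d+2)(4\Theta+d-4)}$ |
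| $0<\rho<1$ | $\dfrac{d-2+2\rho}{d+2\rho}$ | $\dfrac{d-2+2\rho}{d+2\rho}$ |
| $\rho=1$ (includes magnetized states) | $\dfrac{d}{d+2}$ | $\dfrac{d}{(d+2)(1-\Theta)}$ |

For every other initial state of this type, $X_S^\infty$ does not exist. To our knowledge the middle row, the completeness of the list, the energy FDR for $\rho=1$ and the closed form for $\rho=0$ are all new.

Sec. 2 sets up a linear representation of the dynamics that is exact at finite $N$. In Sec. 3 we use it to express the global correlation and response functions through two functions of a single time, with no wavevector integrals left in the thermal part. Sec. 4 contains the classification, and Sec. 5 treats the energy. In Sec. 6 we turn to the magnetization, and find that the whole crossover FDR of [7] is a rational function of the scaled age. Sec. 7 summarizes. The estimates that justify the large-$N$ and long-time limits are given in two appendices.

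## 2. Langevin dynamics and linear representation

The model has $N$ real spins on a periodic hypercubic lattice in $d>2$, with $\sum_iS_i^2=N$ and

$$H=\tfrac12\sum_{(ij)}(S_i-S_j)^2=\tfrac12\,S\cdot\Omega S .$$

The eigenvalues of $\Omega$ are $\omega_{\mathbf q}=2\sum_{a=1}^d(1-\cos q_a)$, and we mostly work with $\lambda=2\omega$. We write $\int(dq)$ for the average over the Brillouin zone. As in [4], the dynamics is the Stratonovich equation

$$\partial_tS=\left(1-\frac{SS^{\mathsf T}}{N}\right)(-\Omega S+\xi),\qquad \langle\xi_i(t)\xi_j(t')\rangle=2T\delta_{ij}\delta(t-t'). \tag{2.1}$$

Consider instead an unconstrained vector $Y$ obeying the Itô equation

$$dY=-\Omega Y\,dt+\sqrt G\,dW,\qquad G=|Y|^2/N,\qquad \langle dW_i\,dW_j\rangle=2T\delta_{ij}\,dt . \tag{2.2}$$

Its generator is $-\Omega Y\cdot\nabla+TG\nabla^2$. Apply this to a function of $S=Y/\sqrt G$ only. The first term then reduces to the tangential part of the drift $-\Omega S$, and $G\nabla^2$ to the Laplacian on the sphere of radius $\sqrt N$. This is the generator of (2.1), so $S=Y/\sqrt G$ follows the spherical dynamics exactly, for every $N$.

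The substitution is the standard one of the Gaussian theory [2], except that the normalization $G$ is now a random variable. It carries all the non-Gaussian effects.

### 2.1. Initial states

We take $Y(0)=a+\eta$. Here $a$ is a prescribed profile, and $\eta$ is a zero-mean, translation-invariant Gaussian field with a continuous spectrum $c_{\mathbf q}\ge0$. This includes:

- infinite temperature, with $a=0$ and $c_{\mathbf q}=1$;
- the magnetized states of [7], with $a_i=m_0$ and $c_{\mathbf q}=1-m_0^2$;
- any fixed configuration, with $c_{\mathbf q}=0$.

Averages are over both $\eta$ and the thermal noise. We assume that, as $N\to\infty$, the power spectrum of $a$ converges as a measure on the Brillouin zone, that $N^{-1}\sum_ia_i\to m_0$, and that $\langle G(0)\rangle\to1$.

Let $Y_k$ be the components of $Y$ in an orthonormal basis of real Fourier modes, and set $n_k=Y_k^2$. Define the spectral measure and its initial Stieltjes transform by

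$$\mu_t=\lim_{N\to\infty}\frac1N\sum_k\langle n_k(t)\rangle\,\delta_{\lambda_k},\qquad U(p)=\int\frac{\mu_0(d\lambda)}{p+\lambda}. \tag{2.3}$$

The $n_k(0)$ are independent, with variances $2c_k^2+4c_ka_k^2$. The measure $\nu=\lim N^{-1}\sum_k\mathrm{Var}[n_k(0)]\,\delta_{\lambda_k}$ therefore satisfies

$$0\le\nu\le4\,(\max c_{\mathbf q})\,\mu_0 . \tag{2.4}$$

### 2.2. The functions $g$ and $r$

Itô's formula gives

$$dn_k=(-\lambda_kn_k+2TG)\,dt+dM_k,\qquad dM_k\,dM_l=8TG\,n_k\,\delta_{kl}\,dt, \tag{2.5}$$

where $dM_k=2Y_k\sqrt G\,dW_k$. Because $G=N^{-1}\sum_kn_k$, the drift is linear in the $n_k$. We introduce the solution of the adjoint equation,

$$\partial_t\varphi_\lambda=-\lambda\varphi_\lambda+r(t),\qquad\varphi_\lambda(0)=1,\qquad r(t)=\frac{2T}{N}\sum_k\varphi_{\lambda_k}(t). \tag{2.6}$$

Both $\varphi_\lambda$ and $r$ are positive. By (2.5) and (2.6), $N^{-1}\sum_k\varphi_{\lambda_k}(t-u)\,n_k(u)$ has no drift as a function of $u$. Hence

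$$G(t)=\frac1N\sum_k\left[\varphi_{\lambda_k}(t)\,n_k(0)+\int_0^t\varphi_{\lambda_k}(t-u)\,dM_k(u)\right]. \tag{2.7}$$

Now let $N\to\infty$ and put $g(t)=\lim\langle G(t)\rangle$. Averaging (2.7), with the origin of time moved to $u$, gives

$$g(u+t)=\int\mu_u(d\lambda)\,\varphi_\lambda(t). \tag{2.8}$$

The Laplace transforms follow from (2.6) and (2.8):

$$\hat\varphi_\lambda=\frac1{(p+\lambda)D},\qquad \hat r=\frac1D-1,\qquad \hat g=\frac UD,\qquad D(p)=1-2T\int\frac{(dq)}{p+\lambda_{\mathbf q}}. \tag{2.9}$$

Thus $g$ is the usual constraint function of [2, 4]. The function $r$ does not depend on the initial state, and coincides with the kernel $N_{\rm eq}$ of [7].

## 3. General expressions for global correlation and response

The results of this section hold at any temperature and at all finite times $t>s$. We take $N\to\infty$ first. Appendix A justifies the factorizations and linearizations used.

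### 3.1. Fluctuations of $G$

Define $\Phi(t,s)=\lim N\,\mathrm{Cov}[G(t),G(s)]/[g(t)g(s)]$. From (2.5) and (2.7),

$$g(t)g(s)\Phi(t,s)=\int\nu(d\lambda)\,\varphi_\lambda(t)\varphi_\lambda(s)+8T\int_0^sdu\,g(u)\,F_u(t-u,s-u), \tag{3.1}$$

where $F_u(t_1,t_2)=\int\mu_u(d\lambda)\,\varphi_\lambda(t_1)\varphi_\lambda(t_2)$.

The spectral integral in $F_u$ can be eliminated, in the manner of the Christoffel–Darboux formula. If we take the difference of the two time derivatives, the terms $-\lambda\varphi_\lambda$ from (2.6) cancel. Equation (2.8) then gives

$$(\partial_{t_2}-\partial_{t_1})F_u=r(t_2)\,g(u+t_1)-r(t_1)\,g(u+t_2),\qquad F_u(t_1,0)=g(u+t_1).$$

Integrating along a line of constant $t_1+t_2$ yields

$$F_u(t_1,t_2)=g(u+t_1+t_2)+\int_0^{t_2}dv\,\big[r(v)\,g(u+t_1+t_2-v)-r(t_1+t_2-v)\,g(u+v)\big].$$

We insert this into (3.1) and use $u+v$ as an integration variable. The first two terms combine into an integral over

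$$j(w)=g(w)+\int_0^w r(w-u)\,g(u)\,du,\qquad \hat\jmath=U/D^2 .$$

The third is the integral of a symmetric function over a triangle. The result is

$$\begin{aligned}g(t)g(s)\Phi(t,s)={}&8T\int_0^sdw\,j(w)\,g(t+s-w)\\&-4T\int_0^s\!\!\int_0^sdu\,du'\,g(u)g(u')\,r(t+s-u-u')+\int\nu(d\lambda)\,\varphi_\lambda(t)\varphi_\lambda(s).\end{aligned} \tag{3.2}$$

This identity is the basis of all our results for global observables. Its last term vanishes for a fixed initial configuration.

### 3.2. Energy correlation and response

The energy per spin is $e=H/N=\Lambda/(4G)$, with $\Lambda=N^{-1}\sum_k\lambda_kn_k$. The function $2T\varphi_\lambda-\partial_t\varphi_\lambda$ obeys the same linear equation as $\varphi_\lambda$ and starts from the value $\lambda$. Substituting it for $\varphi_\lambda$ in (2.7) therefore gives $\Lambda(t)$. It follows that

$$\langle e(t)\rangle=\frac T2-\frac{g'(t)}{4g(t)}. \tag{3.3}$$

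It also follows that the linear fluctuation of $e$ is given by the fluctuating part of (2.7), with $\varphi_\lambda(t-u)$ replaced by $-\frac14\partial_t[\varphi_\lambda(t-u)/g(t)]$. For $C_E=\lim N\,\mathrm{Cov}[e(t),e(s)]$ we obtain

$$C_E(t,s)=\frac1{16}\,\partial_t\partial_s\Phi(t,s). \tag{3.4}$$

Here one has to check the effect of differentiating the upper limit in (3.1). By (2.8) this adds the constant $8T$ to $\partial_s\Phi$, which $\partial_t$ removes.

The perturbation $H\to H-h\,\delta(t-s)H$ sends $Y\to Y+h\Omega Y$, so that $n_k\to(1+h\lambda_k)n_k$ to first order in $h$. From (2.6) and (2.8), the resulting change in $g(t)$ is

$$h\int\mu_s(d\lambda)\,\lambda\,\varphi_\lambda(t-s)=h\,[\,r(t-s)\,g(s)-g'(t)\,].$$

With (3.3) this gives

$$R_E(t,s)=-\frac14\,\partial_t\,\frac{r(t-s)\,g(s)-g'(t)}{g(t)}. \tag{3.5}$$

As a check, start from one fixed, typical equilibrium configuration at $T_c$, for which $g=1$. Then

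$$R_E=-\tfrac14r'(t-s),\qquad C_E=\tfrac T4\,[\,r(t-s)-r(t+s)\,].$$

The response is the equilibrium one. The correlator equals $C_E^{\rm eq}(t-s)-C_E^{\rm eq}(t+s)$, as reversibility requires when the initial configuration is held fixed.

### 3.3. Magnetization correlation and response

The magnetization is $m=\bar Y/\sqrt G$, where $\bar Y=N^{-1}\sum_iY_i$ has no drift and has limiting mean $m_0$. Its linear fluctuation is

$$\delta m=\frac{\delta\bar Y-m_0\,\delta G/(2g)}{\sqrt g}.$$

Define

$$I(s)=\frac{c_{\mathbf 0}}{2T}+\int_0^sg(u)\,du,\qquad J(t,s)=\frac{c_{\mathbf 0}\,\varphi_0(t)}{2T}+\int_0^sg(u)\,\varphi_0(t-u)\,du . \tag{3.6}$$

Only the zero mode in (2.7) is correlated with $\bar Y$. The covariances of the pairs $[\bar Y(t),\bar Y(s)]$, $[G(t),\bar Y(s)]$ and $[\bar Y(t),G(s)]$, multiplied by $N$, are then $2TI(s)$, $4Tm_0J(t,s)$ and $4Tm_0J(s,s)$ respectively. Hence $C_m=\lim N\,\mathrm{Cov}[m(t),m(s)]$ is

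$$C_m(t,s)=\frac{2T}{\sqrt{g(t)g(s)}}\left[I(s)-m_0^2\,\frac{J(t,s)}{g(t)}-m_0^2\,\frac{J(s,s)}{g(s)}+\frac{m_0^2}{8T}\,\Phi(t,s)\right]. \tag{3.7}$$

A uniform field impulse shifts $\bar Y$ by $h\sqrt{g(s)}$. It therefore shifts $g(t)$ by $2hm_0\sqrt{g(s)}\,\varphi_0(t-s)$, and

$$R_m(t,s)=\sqrt{\frac{g(s)}{g(t)}}\left[1-m_0^2\,\frac{\varphi_0(t-s)}{g(t)}\right]. \tag{3.8}$$

## 4. Spin observables: classification of initial conditions

### 4.1. Long-time scaling

From now on $T=T_c$, which is defined by $D(0)=0$. Then

$$D(p)=2Tp\int\frac{(dq)}{\lambda_{\mathbf q}(p+\lambda_{\mathbf q})}. \tag{4.1}$$

For small $p$ this is proportional to $p^{(d-2)/2}$ in $d<4$, to $p\ln(1/p)$ in $d=4$, and to $p$ in $d>4$. In all cases $D$ is regularly varying with index

$$\alpha=\min\left(\frac{d-2}2,\,1\right),$$

meaning that $D(xp)/D(p)\to x^\alpha$ as $p\to0$ for every $x>0$. Noninteger $d$ is understood, as usual, through the density of states.

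We say that the initial state belongs to class $\rho$ if

$$\lim_{p\to0}\frac{U(xp)}{U(p)}=x^{-\rho}\qquad\text{for all }x>0. \tag{4.2}$$

Since $U$ is non-increasing and $pU$ is non-decreasing, necessarily $0\le\rho\le1$. Set $b=\alpha+\rho$. We show in Appendix B that (4.2) implies, for $\ell\to\infty$,

$$\frac{g(\ell t)}{g(\ell)}\to t^{b-1},\quad\frac{r(\ell t)}{r(\ell)}\to t^{\alpha-1},\quad\frac{\varphi_0(\ell t)}{\ell r(\ell)}\to\frac{t^\alpha}\alpha,\quad\frac{j(\ell t)}{\ell r(\ell)g(\ell)}\to B(\alpha,b)\,t^{\alpha+b-1}, \tag{4.3}$$

where $B$ is the Beta function. These limits may be differentiated any number of times, and those for $g$ and $j$ may be integrated from $t=0$. Moreover $\ell r(\ell)\to\infty$ and $I(\ell)\to\infty$.

### 4.2. The asymptotic FDR

For the site-averaged spin autocorrelation and autoresponse, $G$ can be replaced by $g$. Equation (2.2) then gives

$$C_S=\int(dq)\,\frac{e^{-\omega(t+s)}}{\sqrt{g(t)g(s)}}\left[c_{\mathbf q}+2T\int_0^sdu\,g(u)\,e^{2\omega u}\right],\qquad R_S=\sqrt{\frac{g(s)}{g(t)}}\int(dq)\,e^{-\omega(t-s)}.$$

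The mean profile enters only through $g$. As $t\to\infty$ the normalized weight $e^{-\omega t}(dq)$ concentrates at $\mathbf q=\mathbf 0$, so that

$$X_S(\infty,s)=\left[2-\frac{I(s)g'(s)}{g(s)^2}\right]^{-1}=\left[1+\frac{d}{ds}\frac{I(s)}{g(s)}\right]^{-1}. \tag{4.4}$$

When $m_0=0$, equations (3.7) and (3.8) give the same expression for the FDR of the global magnetization, for every $t$.

We can now state the classification.

> *The limit $X_S^\infty=\lim_{s\to\infty}X_S(\infty,s)$ exists if and only if (4.2) holds for some $\rho\in[0,1]$. In that case*
> $$X_S^\infty=\frac{b}{b+1}=\frac{\alpha+\rho}{\alpha+\rho+1}. \tag{4.5}$$

If (4.2) holds, then (4.3) gives $sg'/g\to b-1$ and $sg/I\to b$. Inserting these into (4.4) proves (4.5).

Conversely, suppose that $X_S(\infty,s)$ has a limit, which may be zero or infinite. The continuous function $(I/g)'$ then has a limit in $[-\infty,\infty]$, and by integration $I/(sg)$ has the same limit. This cannot be negative, so we write it as $1/b$ with $0\le b\le\infty$. Since $I'=g$, we have

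$$sI'(s)/I(s)\to b .$$

If $b=\infty$, then $I$ grows faster than any power. This is impossible, because

$$\int_0^{1/p}g(u)\,du\le e\,\hat g(p)\le \frac{e}{pD(p)}.$$

So $b$ is finite, and $I$ is regularly varying at infinity with index $b$.

Karamata's theorem [12, Theorem 1.7.1] states that for such a non-decreasing function $\int e^{-pt}\,dI(t)\sim\Gamma(1+b)\,I(1/p)$ as $p\to0$. The constant in $I$ is immaterial here, because $\hat g(0^+)=\infty$. Hence $U=D\hat g$ is regularly varying with index $\alpha-b$. This is (4.2) with $\rho=b-\alpha$, which completes the proof.

### 4.3. Examples

If $U(0)$ is finite then $\rho=0$; the quench from infinite temperature is of this type. If $\mu_0$ has an atom at $\lambda=0$, as it does whenever $m_0\ne0$, then $\rho=1$. In these two cases (4.5) reproduces the known values [2, 4].

To realize the remaining classes, fix $0<\zeta<2$ and consider a Gaussian field on the infinite lattice with covariance $(1+|\mathbf r|^2)^{-\zeta/2}$. This function is positive definite, being a mixture of Gaussians. Draw one sample of the field, let $a_i=\pm1$ be its sign, and use this same configuration for all thermal histories. Such an average is called isoconfigurational in the glass literature [13].

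The field is ergodic because its covariance decays. So, almost surely, $m_0=0$ and the spatial autocorrelation of $a$ is

$$\frac2\pi\arcsin\left[(1+|\mathbf r|^2)^{-\zeta/2}\right]\sim\frac2\pi\,|\mathbf r|^{-\zeta}.$$

The function $\int\mu_0(d\lambda)\,e^{-\lambda t}$ is the average of this autocorrelation over the lattice heat kernel, whose width grows as $\sqrt t$. As $\zeta<d$, it is asymptotically proportional to $t^{-\zeta/2}$. Therefore $U\propto p^{\zeta/2-1}$ for small $p$, and $\rho=1-\zeta/2$. This gives

$$X_S^\infty=\frac{d-\zeta}{d+2-\zeta}\quad(2<d<4),\qquad X_S^\infty=\frac{4-\zeta}{6-\zeta}\quad(d\ge4). \tag{4.6}$$

The set of possible asymptotic spin FDRs is thus exactly $[1-2/d,\,d/(d+2)]$ for $2<d<4$, and $[1/2,\,2/3]$ for $d\ge4$.

The power laws for $g(t)$ that occur here are those of [9, 10]. The FDRs differ because, in the ensembles considered there, the large long-wavelength amplitudes change from run to run and dominate (1.1). In our states they belong to the mean profile and are subtracted.

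There are also states without an asymptotic FDR. Take a superposition of plane waves with $\lambda_n=2^{-n^2}$ and spectral weights proportional to $\lambda_n^{1/2}$. For $p$ of order $\lambda_n$ the $n$th wave dominates $U$, so $U(x\lambda_n)/U(\lambda_n)\to2/(1+x)$. This is not a power of $x$, and (4.2) fails.

## 5. Energy correlation and response in the aging regime

For global observables we define $X^\infty$ in the way it was computed in [4, 7]. We first take the aging limit at fixed $t/s$, and then let $t/s\to\infty$.

### 5.1. Scaling functions

Replace $(t,s)$ by $(\ell t,\ell s)$ in (3.2), (3.4) and (3.5), and use (4.3). The term containing $\nu$ is subleading by Appendix B. The term $g'/g$ in (3.5) is smaller than the other one by a factor of order $1/[\ell r(\ell)]$. We obtain

$$R_E(\ell t,\ell s)=\frac{r(\ell)}{4\ell}\,[-\partial_t\Xi+o(1)],\qquad C_E(\ell t,\ell s)=\frac{Tr(\ell)}{2}\,[\partial_t\partial_s\Psi+o(1)], \tag{5.1}$$

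and the second relation may be differentiated with respect to $s$. In terms of $y=s/t$ the scaling functions are

$$\Xi=s^{\alpha-1}y^\rho(1-y)^{\alpha-1},\qquad\Psi=s^{\alpha+1}\,[A(y)-y^\rho Z(y)], \tag{5.2}$$

with

$$A(y)=B(\alpha,b)\int_0^1dv\,v^{\alpha+b-1}\,[1+y(1-v)]^{b-1}, \tag{5.3}$$

$$Z(y)=\frac12\int_0^1\!\!\int_0^1dv\,dv'\,(vv')^{b-1}\,[1+y(1-v-v')]^{\alpha-1}. \tag{5.4}$$

This gives the full dependence on $t/s$ in every class. The FDR in the aging limit is

$$X_E=-\frac{\partial_t\Xi}{2\,\partial_t\partial_s^2\Psi}. \tag{5.5}$$

There is one exception. For $d\ge4$ and $\rho=0$, both $\Xi$ and $\Psi$ are independent of $t$, so the leading terms in (5.1) vanish. We exclude this case. For a quench from infinite temperature in $d>4$ it was solved in [4], with $X_E^\infty=1/2$.

For $d=3$ and $\rho=0$, the substitution $v\to v^2$, $v'\to v'^2$ makes (5.4) elementary, and

$$\Psi=s^{3/2}\left[2\pi\,\frac{\sqrt{1+y}-1}{y}-\frac{4\arcsin\sqrt y}{\sqrt y}+\frac{2\sqrt{1+y}\,\arcsin y}{y}\right]. \tag{5.6}$$

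### 5.2. The asymptotic FDR

The functions $A$ and $Z$ are analytic at $y=0$, so (5.2) can be expanded and differentiated term by term. We need

$$A'(0)=\frac{(b-1)B(\alpha,b)}{(\alpha+b)(\alpha+b+1)},\qquad Z(0)=\frac1{2b^2},\qquad Z'(0)=\frac{(1-\alpha)(b-1)}{2b^2(b+1)}. \tag{5.7}$$

Terms of order $y^0$ are removed by $\partial_t$. Let the leading remaining terms be $c_\Xi\,s^{\alpha-1}y^\kappa$ in $\Xi$ and $c_\Psi\,s^{\alpha+1}y^\kappa$ in $\Psi$. Then (5.5) gives

$$X_E^\infty=-\frac{c_\Xi}{2c_\Psi(\alpha+\kappa)(\alpha+\kappa+1)}. \tag{5.8}$$

It is convenient to define

$$\Theta=(\alpha+1)\int_0^1v^\alpha(1-v)^\alpha\,dv=\frac{\Gamma(\alpha+1)\Gamma(\alpha+2)}{\Gamma(2\alpha+2)}, \tag{5.9}$$

which for $d<4$ is the constant of Sec. 1. Since $1-v\le(1-v)^\alpha<1$ for $0<v<1$, we have

$$\frac1{\alpha+2}\le\Theta<1, \tag{5.10}$$

with equality only for $\alpha=1$. This ensures that $c_\Psi\ne0$ in each of the three cases below.

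**Interior classes, $0<\rho<1$.** Here $\kappa=\rho$, $c_\Xi=1$ and $c_\Psi=-Z(0)$. Therefore

$$X_E^\infty=\frac b{b+1}=X_S^\infty . \tag{5.11}$$

**The class $\rho=0$, with $\alpha<1$.** The term $y^\rho Z(0)$ is now independent of $t$ and drops out. We have $\kappa=1$, $c_\Xi=1-\alpha$ and

$$c_\Psi=A'(0)-Z'(0)=-\frac{(1-\alpha)(2\Theta+\alpha-1)}{2\alpha^2(\alpha+1)}.$$

Therefore

$$X_E^\infty=\frac{\alpha^2}{(\alpha+2)(2\Theta+\alpha-1)}. \tag{5.12}$$

**The class $\rho=1$.** The two terms of $\Psi$ now contribute at the same order. We have $\kappa=1$, $c_\Xi=1$ and

$$c_\Psi=A'(0)-Z(0)=-\frac{1-\Theta}{2(\alpha+1)^2}.$$

Therefore

$$X_E^\infty=\frac{\alpha+1}{(\alpha+2)(1-\Theta)}. \tag{5.13}$$

The energy FDR is thus discontinuous in $\rho$ at both endpoints, in each case because the exponent $\rho$ becomes an integer.

The bound (5.10) locates the endpoint values. For $\rho=0$ it gives $X_E^\infty<\alpha/(\alpha+1)=X_S^\infty$ throughout $2<d<4$, an inequality that was observed numerically in [4]. For $\rho=1$ it gives $X_E^\infty>1$ in $2<d<4$ and $X_E^\infty=1$ in $d\ge4$. The value (5.13) is $48/[5(16-3\pi)]\approx1.46$ in $d=3$, and it diverges as $1/(d-2)$ for $d\to2$.

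We can compare (5.12) with [4] in three places. With $\epsilon=4-d$ and $\epsilon'=d-2$ one has $\Theta=\frac13+\frac7{36}\epsilon+O(\epsilon^2)$ and $\Theta=1-\frac12\epsilon'+O(\epsilon'^2)$. Hence

$$X_E^\infty=\frac12-\frac\epsilon3+O(\epsilon^2),\qquad X_E^\infty=\frac{\epsilon'^2}8+O(\epsilon'^3),$$

which are the two expansions found there. In $d=3$ we have $\Theta=3\pi/16$, and

$$X_E^\infty=\frac4{5(3\pi-4)}\approx0.147 . \tag{5.14}$$

In this dimension the result of [4] reads $X_E^\infty=32/(45\tilde\alpha)$, with

$$\tilde\alpha=\pi+\int_1^\infty dx\int_0^1dy\,\frac{(1-y)-x^{-5/2}}{\sqrt{y(x-y)}\,(1+x-y)}.$$

The two terms in the numerator integrate to $(5-2\sqrt2)\pi/3$ and $32/9-2\sqrt2\,\pi/3$. So $\tilde\alpha=8(3\pi-4)/9$, in exact agreement with (5.14).

## 6. Magnetized initial states

We treat two situations together.

In the first, $m_0\neq0$ is fixed and accounts for the whole atom of $\mu_0$ at $\lambda=0$. Then $pU\to m_0^2$ and $g\sim m_0^2\varphi_0$.

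The second is the crossover of [7], where $a_i=m_0$ and $c_{\mathbf q}=1-m_0^2$. By (2.9) we then have exactly

$$g=m_0^2\,\varphi_0+\frac{1-m_0^2}{2T}\,r .$$

Here we let $m_0\to0$ and $\ell\to\infty$, keeping fixed the ratio $\theta=\tau_m/\ell$, where $\tau_m=\alpha/(2Tm_0^2)$.

In both situations (4.3) gives

$$\frac{g(\ell t)}{m_0^2\varphi_0(\ell)}\to\gamma(t)=t^{\alpha-1}(t+\theta), \tag{6.1}$$

with $\theta=0$ in the first. Put $\chi(s)=\int_0^s\gamma(u)(s-u)^\alpha\,du$. Equations (3.2), (3.7) and (3.8) become

$$R_m(\ell t,\ell s)\to\sqrt{\frac{\gamma(s)}{\gamma(t)}}\left[1-\frac{(t-s)^\alpha}{\gamma(t)}\right],\qquad \frac{C_m(\ell t,\ell s)}{2T\ell}\to\frac{Q(t,s)}{\sqrt{\gamma(t)\gamma(s)}}, \tag{6.2}$$

where

$$\begin{aligned}Q(t,s)={}&\int_0^sdu\,\gamma(u)\left[1-\frac{(t-u)^\alpha}{\gamma(t)}\right]+\frac1{\gamma(s)}\int_0^sdw\,\chi'(w)\left[\frac{\gamma(t+s-w)}{\gamma(t)}-1\right]\\&-\frac{\alpha}{2\gamma(t)\gamma(s)}\int_0^s\!\!\int_0^sdu\,du'\,\gamma(u)\gamma(u')\,(t+s-u-u')^{\alpha-1}.\end{aligned} \tag{6.3}$$

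Each of the three terms is analytic in $1/t$ for large $t$ and vanishes as $t\to\infty$. To leading order $Q=Q_1(s)/t$, with

$$Q_1(s)=\int_0^s(\alpha u+\theta)\,\gamma(u)\,du+\frac{\alpha}{\gamma(s)}\left[\int_0^s\chi(w)\,dw-\frac12\left(\int_0^s\gamma(u)\,du\right)^2\right]. \tag{6.4}$$

The square bracket in $R_m$ is $(\alpha s+\theta)/t$ to the same order. Therefore

$$X_m^\infty=\frac{(\alpha s+\theta)\sqrt{\gamma(s)}}{2\,\partial_s\big[Q_1(s)/\sqrt{\gamma(s)}\,\big]}. \tag{6.5}$$

Only powers remain to be integrated, because

$$\chi(s)=\frac{\Theta}{\alpha+1}\left[s^{2\alpha+1}+\frac{2\alpha+1}{\alpha}\,\theta\,s^{2\alpha}\right].$$

In terms of the scaled age $z=s/\theta$, which is the waiting time in units of $\tau_m$, one finds $Q_1=\theta^2s^\alpha P(z)/(1+z)$ with

$$P(z)=\frac1\alpha+\left(1+\frac1{2\alpha}\right)z+\left(\frac{2\alpha+2}{\alpha+2}-\frac{1-\Theta}{\alpha+1}\right)z^2+\alpha\left(\frac1{\alpha+2}-\frac{1-\Theta}{2(\alpha+1)^2}\right)z^3 . \tag{6.6}$$

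The crossover FDR is then the rational function

$$X_m^\infty(z)=\frac{(1+\alpha z)(1+z)^3}{[\alpha+1+(\alpha-2)z]\,P(z)+2z(1+z)\,P'(z)}. \tag{6.7}$$

At $z=0$ this gives the unmagnetized value $\alpha/(\alpha+1)$. For $\alpha=1$ it reduces to $4(1+z)^4/[5(1+z)^4+3]$, the result of [7] for $d>4$. For $\alpha\to0$, the denominator multiplied by $\alpha$ tends to $1-z/2$ and so changes sign. This accounts for the singularities at intermediate ages that were found in [7] close to $d=2$.

The case $\theta=0$ of fixed magnetization is the limit $z\to\infty$:

$$X_m^\infty=\frac1{\alpha+4}\left[\frac1{\alpha+2}-\frac{1-\Theta}{2(\alpha+1)^2}\right]^{-1}. \tag{6.8}$$

This equals $4/5$ for $d\ge4$, as in [4, 6], and $80/(64+15\pi)\approx0.720$ for $d=3$. Its expansions are

$$X_m^\infty=\frac45-\frac{19}{450}\,\epsilon+O(\epsilon^2),\qquad X_m^\infty=\frac12+\frac5{16}\,\epsilon'+O(\epsilon'^2).$$

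The irrational first-order coefficients printed in [4] predate the correction made in [7].

Finally, the atom of $\mu_0$ at $\lambda=0$ may exceed $m_0^2$, as happens when the initial state contains macroscopic domains of both signs. The terms proportional to $m_0^2$ in (3.7) and (3.8) then acquire the factor $m_0^2/\mu_0(\{0\})<1$. The cancellation at large $t$ is incomplete, and $X_m^\infty$ takes the spin value $(\alpha+1)/(\alpha+2)$.

## 7. Summary and discussion

We have shown that the global fluctuations of the spherical model follow from the single identity (3.2). At criticality it gives the full aging form of the energy correlator, equations (5.1)–(5.4). It also gives the closed forms (5.12), (5.13) and (6.8) for the asymptotic FDRs of the two known classes, and (6.7) for the crossover between them.

The question of [4] about further universality classes has a positive answer. For an arbitrary mean profile with short-range Gaussian fluctuations, the classes form a one-parameter family labelled by $\rho\in[0,1]$. The condition (4.2) is necessary as well as sufficient, so no other value of the spin FDR can occur for such states.

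The classification also bears on effective temperatures. For $0<\rho<1$ the local spins, the global magnetization and the energy all have the same $X^\infty$. The disagreement between spins and energy found in [4] is, within this family, a property of the endpoints. We have not shown that all observables agree in the interior, and do not claim this.

Apart from the examples of Sec. 4.3, the derivation uses only that the spectrum is bounded, that it vanishes only at $\mathbf q=\mathbf 0$, and that $D$ is regularly varying. The formulas written in terms of $\alpha$ therefore apply also to long-range interactions with $\omega\sim|\mathbf q|^\sigma$ and $\sigma<d$, where $\alpha=\min(d/\sigma-1,\,1)$.

We have not treated initial ensembles whose fluctuation spectrum $c_{\mathbf q}$ is unbounded, nor the energy of general states with $\rho=0$ in $d\ge4$. For the global observables we have not examined the opposite order of limits, with $t\to\infty$ at fixed $s$. It would also be interesting to test the continuous variation (4.6) in the Ising model, which can be started from the same $\pm1$ configurations.

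## Appendix A. The large-$N$ limit

Fix a bounded time interval. Equation (2.6) is linear with bounded coefficients. So $\varphi_\lambda$ and its time derivatives are bounded uniformly in $\lambda$ and $N$, and they converge as $N\to\infty$.

The drift of $G$ is $2TG-\Lambda$, which lies between $-\lambda_{\max}G$ and $2TG$. Its quadratic variation is $8TG^2dt/N$. By Gronwall's inequality, all moments of $G$ are bounded uniformly in $N$, and $\langle G\rangle$ is bounded away from zero.

The stochastic integral in (2.7) has quadratic variation at most a constant times $N^{-1}\int G^2du$. By the Burkholder–Davis–Gundy inequality its fourth moment is $O(N^{-2})$. The initial term fluctuates as $N^{-1}$ times a sum of independent variables $\varphi_{\lambda_k}(2a_k\eta_k+\eta_k^2-c_k)$, and obeys the same bound. The same reasoning applies to $\Lambda$ and $\bar Y$. Thus

$$\langle\delta G^4\rangle+\langle\delta\Lambda^4\rangle+\langle\delta\bar Y^4\rangle=O(N^{-2}). \tag{A.1}$$

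This has three consequences.

1. Replacing $\langle Gn_k\rangle$ by $\langle G\rangle\langle n_k\rangle$ in (3.1) causes an error of order $\langle G|\delta G|\rangle=O(N^{-1/2})$. The same holds for the factorization of $\langle G\bar Y\rangle$ in Sec. 3.3.

2. The observables $e$ and $m$ are bounded functions of $(G,\Lambda,\bar Y)$ that are smooth near the mean. Their remainders after linearization are therefore bounded everywhere by a constant times $\delta G^2+\delta\Lambda^2+\delta\bar Y^2$. By (A.1) these remainders have mean square $O(N^{-2})$, and do not contribute to $N$ times a covariance.

3. The mean of $N^{-1}|S-Y/\sqrt g|^2=(1-\sqrt{G/g})^2$ tends to zero, which gives the expression for $C_S$ in Sec. 4.2.

For the global responses we take $N\to\infty$ before differentiating with respect to the field, as in [4]. The impulse produces a new state at time $s$, to which the same estimates apply. A field on a single site changes $G$ only at order $1/N$, which gives $R_S$.

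## Appendix B. Long-time asymptotics

Let $V(p)=\int\mu(d\lambda)/(p+\lambda)$ for a positive measure $\mu$ on $[0,\infty)$, and let $\vartheta=\arg p\in(-\pi,\pi)$. Then

$$\cos(\vartheta/2)\,V(|p|)\le|V(p)|\le\frac{V(|p|)}{\cos(\vartheta/2)}. \tag{B.1}$$

The upper bound follows from $|p+\lambda|\ge(|p|+\lambda)\cos(\vartheta/2)$. For the lower bound, note that all the numbers $1/(p+\lambda)$ have arguments between $0$ and $-\vartheta$, and project them onto the bisector of this angle.

Both $U(p)$ and $D(p)/p$ are functions of this type, the latter by (4.1). On the positive axis $V$ is non-increasing and $pV$ is non-decreasing. The ratios $U(p/\ell)/U(1/\ell)$ and $D(1/\ell)/D(p/\ell)$ are therefore locally bounded in the cut plane, uniformly in $\ell$. They converge on the positive axis to $p^{-\rho}$ and $p^{-\alpha}$. By Vitali's theorem they do so throughout the cut plane.

Let $\mathcal C$ be the contour formed by the rays $\arg p=\pm3\pi/4$, $|p|\ge1$, joined by the unit arc through $p=1$. On $\mathcal C$ both ratios are bounded by a constant. Suppose that $\hat F$ is a product of non-negative integer powers of $U$, $1/D$ and $1/p$, and is regularly varying with index $-\beta<0$. For $t>0$ the inversion formula reads

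$$\frac{\ell\,\partial_t^n[F(\ell t)]}{\hat F(1/\ell)}=\frac1{2\pi i}\int_{\mathcal C}dp\,p^ne^{pt}\,\frac{\hat F(p/\ell)}{\hat F(1/\ell)}\;\longrightarrow\;\partial_t^n\,\frac{t^{\beta-1}}{\Gamma(\beta)}. \tag{B.2}$$

The limit follows from dominated convergence and Hankel's formula, and it is locally uniform in $t>0$.

We apply (B.2) to $g$, $r$, $\varphi_0$ and $j$, and to the integrals of $g$ and $j$ from zero. The constant $-1$ in $\hat r$ does not contribute to the contour integral. This proves (4.3), together with

$$\ell r(\ell)\sim\frac1{\Gamma(\alpha)D(1/\ell)},\qquad \ell g(\ell)\sim\frac{U(1/\ell)}{\Gamma(b)D(1/\ell)}. \tag{B.3}$$

Both quantities diverge, since $D(0)=0$ and $U(0^+)>0$.

Next we justify taking these limits inside (3.2) and (3.6). Away from the upper limit of integration, the factors $g(u)\,du$ and $j(u)\,du$ are never differentiated. They are positive measures whose rescaled distribution functions converge, so they converge weakly. Any derivative with respect to $t$ or $s$ acts either on an upper limit, or on a factor whose argument lies in $[t-s,\,t+s]$. For $t>s>0$, equation (B.2) gives uniform convergence at all such arguments. The term $J(s,s)$ is covered directly by (B.2), as its integral part has Laplace transform $U/(pD^2)$. The limits therefore hold together with their derivatives.

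It remains to bound the contribution of the initial fluctuations. The same contour, applied to $\hat\varphi_\lambda$, gives

$$|\partial_t^n[\varphi_\lambda(\ell t)]|\le\frac{K_n}{(1+\lambda\ell)\,D(1/\ell)},$$

with $K_n$ independent of $\lambda$ and $\ell$ for $t$ in a compact subset of $(0,\infty)$. By (2.4), the last term of (3.2) and its derivatives with respect to the scaled times are then $O(U/\ell D^2)$, with $U$ and $D$ evaluated at $1/\ell$. By (B.3), the other two terms have the scale $\ell^2rg^2\asymp U^2/(\ell D^3)$. The ratio is $O(D/U)$, which tends to zero. The terms containing $c_{\mathbf 0}$ in (3.6) are smaller than the integrals by the same factor.

In the crossover limit of Sec. 6, $g$ and $j$ are positive linear combinations of functions to which (B.2) applies, and $U(1/\ell)$ remains bounded below. The same estimates therefore hold there.
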